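# The Gauss–Bonnet–Chern mass of conformally flat manifolds via the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the positive mass theorems of Ge, Wang and Wu for conformally flat manifolds, including rigidity. The conformal change formula for curvature, read once in each direction, yields two exact mass formulas. Under the respective hypotheses, every term in them is nonnegative. We also reprove the accompanying Penrose inequalities and improve them to a sharp form.

## 1. Statements

Let $1\le k<n/2$, let $g_0$ be the Euclidean metric with derivative $D$, and put $r=|x|$ and $\omega=|S^{n-1}|$. Let $\Omega\subset\mathbb R^n$ be a smooth bounded open set, possibly empty. Throughout, $g=e^{-2u}g_0$ is a smooth metric on $\mathbb R^n\setminus\Omega$ with
$$|u|+r|Du|+r^2|D^2u|=O(r^{-\tau}),\qquad \tau>\frac{n-2k}{k+1}.$$

For tensors $Q_{ab}^{cd}$ that are skew in each pair of indices, define, using the generalized Kronecker symbol,
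$$[Q_1\cdots Q_j]=2^{-j}\,\delta^{a_1\dots a_{2j}}_{b_1\dots b_{2j}}\,(Q_1)_{a_1a_2}^{b_1b_2}\cdots (Q_j)_{a_{2j-1}a_{2j}}^{b_{2j-1}b_{2j}},$$
$$P(Q)^{st}_{lm}=2^{-k}\,\delta^{a_1\dots a_{2k-2}\,s\,t}_{b_1\dots b_{2k-2}\,l\,m}\,Q_{a_1a_2}^{b_1b_2}\cdots Q_{a_{2k-3}a_{2k-2}}^{b_{2k-3}b_{2k-2}}.$$
The bracket is symmetric and multilinear, and it involves no metric.

Let $R=R_{ab}{}^{cd}$ be the curvature tensor of $g$. The Gauss–Bonnet curvatures are $L_j=[R^j]$, with $L_0=1$. We assume that $L_k$ is integrable. The Gauss–Bonnet–Chern mass [2] is
$$m_k=2\gamma\lim_{r\to\infty}\int_{S_r}P(R)^{st}_{ab}\,g^{al}g^{bm}\,\partial_mg_{tl}\,\nu_s\,dS,\qquad \gamma=\frac{(n-2k)!}{2^k(n-1)!\,\omega},\tag{1}$$
where $\nu$ and $dS$ are the Euclidean outer normal and area element.

The following are the main results of Ge, Wang and Wu [3, Theorems 1.1–1.3].

**Theorem A.** *Let $\Omega=\emptyset$ and $L_j\ge0$ for $1\le j\le k$. Then $m_k\ge0$, with equality if and only if $u\equiv0$.*

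**Theorem B.** *Let $\Omega=\emptyset$, let $k$ be even, and let $(-1)^jL_j\ge0$ for $1\le j\le k$. Then $m_k\ge0$, with equality if and only if $u\equiv0$.*

**Theorem C.** *Let $\Omega\neq\emptyset$ be convex. Suppose that $\Sigma=\partial\Omega$ is minimal for $g$, that $u$ equals a constant $u_0$ on $\Sigma$, and that $L_j\ge0$ for $1\le j\le k$. Then*
$$m_k\ge\Big(\frac{|\Sigma|}{\omega}\Big)^{\frac{n-2k}{n-1}},\qquad\text{and if }k\ge2,\qquad m_k\ge\Big(\frac{\int_\Sigma \mathrm{Scal}_\Sigma\,dS}{(n-1)(n-2)\,\omega}\Big)^{\frac{n-2k}{n-3}}.$$
*The area and scalar curvature of $\Sigma$ are those induced by $g_0$.*

### Previous work

The proofs in [3], the simplest I know of, first rewrite $L_j$ and $m_k$ using the symmetric functions $\sigma_j$ and a Newton tensor of the Schouten tensor. Theorems A and C then rest on Gårding's theorem that $\sigma_k^{1/k}$ is concave on the cone $\Gamma_k$. Theorem B needs a separate argument: an inductive chain of weighted integrations by parts, a double sum, and a sufficiently negative weight exponent $\alpha$.

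Li and Nguyen [6] introduced an equivalent mass independently and announced a related positivity result. For $k=1$, Theorem C goes back to Jauregui [5]; see also Freire and Schwartz [4]. Wang and Wei [7] recently proved half-space analogues of Theorems A and C.

### What is new

We derive the following two formulas directly from (1).

**Proposition.** *Let $\Omega=\emptyset$ and $q=|du|_g^2$. With no sign assumption on the curvature,*
$$2^k(n-1)!\,\omega\, m_k=\sum_{j=0}^k\binom kj(n-2j)!\int_{\mathbb R^n}e^{-ku}\,L_j\,q^{k-j}\,dx,\tag{I}$$
$$2^k(n-1)!\,\omega\, m_k=\int_{\mathbb R^n}e^{-u}\Big((n-2k)!\,L_k-(n-2k+2)!\,L_{k-1}\,q\Big)\,dv_g.\tag{II}$$

Each formula takes one application of the divergence theorem. The gains are as follows.

- Theorem A, with its rigidity statement, can be read off from (I). The proof uses no Schouten tensor, no cone and no matrix inequality. The binomial theorem takes the place of Gårding's theorem.
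- The inequality in Theorem B can be read off from (II), with no induction and no parameter. The whole theorem, including rigidity, turns out to need only $L_k\ge0\ge L_{k-1}$.
- Theorem C also needs no Gårding theory, and one chain of inequalities gives both bounds. The same proof improves both by the factor $e^{-(n-2k)u_0/2}>1$, which makes them sharp. For $k=1$ this factor appears in [4, Theorem 5].

No result of [3] is used below.

## 2. One divergence identity

For an endomorphism $T$, put
$$(T\wedge I)_{ab}^{cd}=T_a^c\delta_b^d+T_b^d\delta_a^c-T_a^d\delta_b^c-T_b^c\delta_a^d.$$
Let $E=\frac12 I\wedge I$, so that $E_{ab}^{cd}=\delta_{ab}^{cd}$. Tracing one pair of indices in a Kronecker symbol of order $p$ gives $n-p+1$ times the symbol of order $p-1$. Hence
$$[R^jE^{k-j}]=\frac{(n-2j)!}{(n-2k)!}\,L_j.\tag{2}$$

For a metric $h$ and a function $f$, write $K_h(f)=(\operatorname{Hess}_hf)\wedge I$, where $h$ is used to view the Hessian as an endomorphism. The conformal change formula [1, Theorem 1.159] says that, for $w>0$,
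$$R(w^{-2}h)=w^2R(h)+w\,K_h(w)-|dw|_h^2\,E.$$
Apply it to $g=(e^{u})^{-2}g_0$ and to $g_0=(e^{-u})^{-2}g$. Since $g_0$ is flat,
$$\boxed{\,K_{g_0}(e^u)=e^{-u}(R+qE),\qquad K_g(-e^{-u})=e^{-u}(R-qE).\,}\tag{3}$$

**Lemma 1.** *Let $f=F(u)$, where $F$ is smooth and $F'(0)=1$. Let $(h,Q)$ be either $(g_0,K_{g_0}(f))$ or $(g,R)$. Define*
$$X^s=4P(Q)^{st}_{lt}\,\nabla^lf,$$
*where $\nabla$ refers to $h$. Then*
$$\operatorname{div}_hX=[Q^{k-1}K_h(f)],\qquad m_k=\gamma\lim_{r\to\infty}\int_{S_r}X^s\nu_s\sqrt{\det h}\;dS.$$
*The last integral is the flux of $X$ through $S_r$ in the metric $h$.*

*Proof.* In both cases, the antisymmetrization of $\nabla_sQ_{ab}^{cd}$ in $s,a,b$ vanishes. In the first case this holds because partial derivatives commute. In the second it is the Bianchi identity. The Kronecker symbol performs exactly this antisymmetrization, so $\nabla_sP(Q)^{st}_{lm}=0$. Since $P(Q)$ is skew in each pair of indices,
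$$\operatorname{div}_hX=4P(Q)^{st}_{lt}\,\nabla_s\nabla^lf=P(Q)^{st}_{lm}\,K_h(f)^{lm}_{st}=[Q^{k-1}K_h(f)].$$

Next, $\partial_mg_{tl}=-2u_mg_{tl}$ turns (1) into
$$m_k=\gamma\lim_{r\to\infty}\int_{S_r}4P(R)^{st}_{lt}\,g^{lm}u_m\,\nu_s\,dS.$$
By (3), both $R$ and $Q$ equal $D^2u\wedge I+O(r^{-2\tau-2})$. Also $F'(u)-1$, $g-g_0$ and $h-g_0$ are $O(r^{-\tau})$. So this integrand differs from $X^s\nu_s\sqrt{\det h}$ by $O(r^{-(k+1)\tau-2k+1})=o(r^{1-n})$. ∎

## 3. The positive mass theorems

**Proof of the Proposition.** Use Lemma 1 with $h=g_0$ and $f=e^u$. The divergence theorem and (3) give
$$m_k=\gamma\int_{\mathbb R^n}e^{-ku}\,[(R+qE)^k]\,dx.$$
By the binomial theorem and (2), this is (I).

Now use Lemma 1 with $h=g$ and $f=-e^{-u}$. In the same way,
$$m_k=\gamma\int_{\mathbb R^n}e^{-u}\,[R^{k-1}(R-qE)]\,dv_g.$$
By (2), this is (II).

All the integrals converge absolutely, since $L_k$ is integrable and $L_jq^{k-j}=O(r^{-(k+1)\tau-2k})$ for $j<k$. ∎

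**Proof of Theorem A.** Every term of (I) is nonnegative. If $m_k=0$, the term $j=0$ forces $du\equiv0$, so $u\equiv0$. The converse is clear. ∎

**Proof of Theorem B.** We use only that $k$ is even and $L_k\ge0\ge L_{k-1}$. By (II), $m_k\ge0$, and $m_k=0$ forces $L_k\equiv0$. It remains to show that $L_k>0$ somewhere if $u\not\equiv0$.

In that case $v=e^u$ is nonconstant and tends to $1$ at infinity. So there are a sign $\eta=\pm1$ and a ball $B=\{r\le\rho\}$ with $\min_B\eta v<\min_{\partial B}\eta v$. For small $\varepsilon>0$, the function $\eta v-\frac\varepsilon2r^2$ therefore attains its minimum over $B$ at an interior point. At that point, $\eta D^2v\ge\varepsilon I$ and $|Dv|\le\varepsilon\rho$.

In an orthonormal eigenbasis of $D^2v$ there, (3) reads $R_{ab}^{cd}=\kappa_{ab}E_{ab}^{cd}$ (no summation), with
$$\kappa_{ab}=v(v_{aa}+v_{bb})-|Dv|^2.$$
Thus $\eta\kappa_{ab}\ge2\varepsilon\min_Bv-\varepsilon^2\rho^2>0$ for small $\varepsilon$. As $k$ is even,
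$$L_k=\sum_{a_1,\dots,a_{2k}\text{ distinct}}\kappa_{a_1a_2}\cdots\kappa_{a_{2k-1}a_{2k}}>0.\qquad∎$$

## 4. The Penrose inequalities

Let $\sigma_j$ be the $j$-th elementary symmetric function, applied to a symmetric matrix through its eigenvalues. Set $\sigma_0=1$ and $\sigma_{-1}=0$. Let $\nu$ be the Euclidean outer normal of $\Omega$, and put $H_j=\sigma_j(d\nu)/\binom{n-1}j$ on $\Sigma$. We use three classical inequalities, which the original proof also invokes.

- **Newton.** The elementary symmetric functions $e_j$ of any $n-1$ real numbers satisfy
$$e_{k-2}\,e_k\le\frac{(k-1)(n-k)}{k(n-k+1)}\,e_{k-1}^2.$$
- **Maclaurin.** For convex $\Omega$, $H_1\ge H_2^{1/2}\ge\dots\ge H_{n-1}^{1/(n-1)}$.
- **Alexandrov–Fenchel** [8, Chapter 7]. For convex $\Omega$, the numbers $\rho_j=\big(\omega^{-1}\int_\Sigma H_j\,dS\big)^{1/(n-1-j)}$ satisfy $\rho_0\le\rho_1\le\dots\le\rho_{n-2}$.

**Lemma 2.** *Let $A$ be a symmetric $n\times n$ matrix with $\sigma_j(A)\ge0$ for $1\le j\le k$. Then, for $\xi\in\mathbb R^n$ and $0\le b\le n/k$,*
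$$\sigma_k\big(A+|\xi|^2I-b\,\xi\otimes\xi\big)\ge0.$$

*Proof.* We may take $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $\xi\neq0$. For $z>0$, put
$$p(z)=\sigma_k(A+zI)=\sum_{j=0}^k\binom{n-j}{k-j}\sigma_j(A)\,z^{k-j}>0,\qquad y_i(z)=\frac{\sigma_{k-1}\big((\lambda_l+z)_{l\ne i}\big)}{p(z)}.$$
Expanding principal minors shows that the quantity in the lemma equals $p\cdot\big(1-b\sum_i\xi_i^2y_i\big)$ at $z=|\xi|^2$. So it suffices to prove $y_i(z)\le k/(nz)$.

Fix $i$ and let $e_j=\sigma_j((\lambda_l+z)_{l\ne i})$. Then $p=(\lambda_i+z)e_{k-1}+e_k$ and $e_j'=(n-j)e_{j-1}$. By Newton's inequality,
$$y_i'=-(n-k+1)\,\frac{e_{k-1}^2-e_{k-2}e_k}{p^2}\le-\frac nk\,y_i^2.$$
If $y_i(z)\le0$, there is nothing to prove. Otherwise $y_i>0$ and $(1/y_i)'\ge n/k$ on all of $(0,z]$, so $1/y_i(z)\ge nz/k$. ∎

**Proof of Theorem C.** Let $T$ be a symmetric matrix. Under the Kronecker symbol, each factor $(T\wedge I)^{cd}_{ab}$ can be replaced by $4T_a^c\delta_b^d$. Taking traces as in (2) gives
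$$[(T\wedge I)^j]=\frac{2^j\,j!\,(n-j)!}{(n-2j)!}\,\sigma_j(T),\qquad 4\gamma\,P(T\wedge I)^{st}_{lt}\,\nu_s\nu^l=\frac{\sigma_{k-1}(T|_{\nu^\perp})}{\binom{n-1}{k-1}\,\omega},\tag{4}$$
where $T|_{\nu^\perp}$ is the restriction of $T$ as a bilinear form.

By (3), $R=e^{2u}A\wedge I$ with $A=D^2u+Du\otimes Du-\frac12|Du|^2I$. So (4) and the hypothesis give $\sigma_j(A)\ge0$ for $j\le k$.

Fix $0\le\beta\le\frac{n-2k}{2k}$. Take $X$ from Lemma 1 with $h=g_0$ and $f=\int_0^ue^{-\beta z}\,dz$. (Theorem C itself needs only $\beta=0$, that is, $f=u$.) Then
$$e^{\beta u}D^2f=A+\tfrac12|Du|^2I-(1+\beta)\,Du\otimes Du.\tag{5}$$
Lemma 2, with $\xi=Du/\sqrt2$ and $b=2+2\beta$, gives $\sigma_k(D^2f)\ge0$. Hence $\operatorname{div}X\ge0$ by (4).

The $g$-mean curvature of $\Sigma$ is $(n-1)e^u(H_1-u_\nu)$, so minimality means $u_\nu=H_1$. Since $f$ is constant on $\Sigma$, we have there
$$Df=f_\nu\,\nu,\qquad D^2f|_{\nu^\perp}=f_\nu\,d\nu,\qquad f_\nu=e^{-\beta u_0}H_1.$$
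By (4), $\gamma X\cdot\nu=\omega^{-1}f_\nu^kH_{k-1}$ on $\Sigma$. The divergence theorem, Maclaurin and Alexandrov–Fenchel now give, in that order,
$$e^{k\beta u_0}\,m_k\ \ge\ \frac1\omega\int_\Sigma H_1^kH_{k-1}\,dS\ \ge\ \frac1\omega\int_\Sigma H_{2k-1}\,dS\ \ge\ \rho_j^{\,n-2k}\qquad(0\le j\le2k-1).\tag{6}$$
Take $\beta=0$. Since $\mathrm{Scal}_\Sigma=(n-1)(n-2)H_2$, the cases $j=0$ and $j=2$ are the two assertions. ∎

### The sharp form

Taking $\beta=\frac{n-2k}{2k}$ in (6) gives the following.

**Corollary.** *Under the hypotheses of Theorem C, we have $u_0<0$ and*
$$m_k\ge e^{-(n-2k)u_0/2}\,\rho_j^{\,n-2k}\qquad(0\le j\le 2k-1).$$
*Equality holds for the generalized Schwarzschild metrics, given by $e^{-\beta u}=1+(r_0/r)^{2\beta}$ on $\{r\ge r_0\}$ with $\beta=\frac{n-2k}{2k}$.*

*Proof.* From $\sigma_1(A)\ge0$ we get $\Delta u\ge0$. If $u_0\ge0$, the maximum principle gives $u\le u_0$, so $H_1=u_\nu\le0$ on all of $\Sigma$. This is impossible for the boundary of a bounded domain.

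The Schwarzschild metric has decay order $\tau=2\beta$, which is admissible. It satisfies $ru'=2/(1+(r/r_0)^{2\beta})$. This lies in $(0,1]$ and equals $1$ on $\Sigma$, so $\Sigma$ is minimal. Here $f=-\beta^{-1}(r_0/r)^{2\beta}$. With $J=I-\frac nk\,r^{-2}x\otimes x$, differentiation and (5) give
$$D^2f=\frac{f'}r\,J,\qquad A=\Big(\frac{u'}r-\frac{(u')^2}2\Big)J.$$
Since $\sigma_j(J)=\binom nj(1-j/k)$, we have $L_j\ge0$ for $j<k$, $L_k=0$ and $\operatorname{div}X=0$. As $\Sigma$ is round, every step of (6) is an equality. ∎

## Credit for the ingredients

The antisymmetry argument in Lemma 1 is the classical one behind the divergence-free tensors of Lovelock and Reilly, and it underlies the definition of the mass in [2].

The substitution $v=e^u$ is standard, and [3] uses it in the proof of Theorem B. In hindsight, (I) and (II) correspond to the exponents $\alpha=0$ and $\alpha=-(n-k+1)$ in the family of identities built there. That proof tracks the final coefficients only to leading order in $\alpha$ and states neither formula.

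The boundary computation in Section 4 follows [3]. The statement of Lemma 2 is also a consequence of Gårding's theory, which the direct proof above avoids.

## References

1. A. L. Besse, *Einstein Manifolds*, Springer, 1987.
2. Y. Ge, G. Wang, J. Wu, *A new mass for asymptotically flat manifolds*, Adv. Math. 266 (2014), 84–119.
3. Y. Ge, G. Wang, J. Wu, *The Gauss–Bonnet–Chern mass of conformally flat manifolds*, Int. Math. Res. Not. (2014); arXiv:1212.3213.
4. A. Freire, F. Schwartz, *Mass-capacity inequalities for conformally flat manifolds with boundary*, arXiv:1107.1407.
5. J. L. Jauregui, *Penrose-type inequalities with a Euclidean background*, Ann. Global Anal. Geom. 54 (2018).
6. Y. Y. Li, L. Nguyen, *A generalized mass involving higher order symmetric function of the curvature tensor*, arXiv:1211.3676.
7. G. Wang, W. Wei, *A new boundary mass for asymptotically flat half-manifolds*, arXiv:2606.23378.
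8. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
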